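\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\m}{\mathfrak m}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{Minimal $\tau$-tilting Infinite Algebras and Overlap-free Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Mousavand proposed to classify the minimal $\tau$-tilting infinite algebras in the manner of the minimal representation-infinite ones, of which there are only finitely many in each dimension. We show that no list of this kind exists, even for two simple modules. The isomorphism problem for these algebras contains that for ordered point configurations in all projective spaces, the number of parameters grows at least linearly with the dimension along an explicit sequence, and every local algebra occurs as a quotient.

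These facts follow from an explicit classification. Among the graded algebras with two simple modules and a projective brick, we determine all those which are $\tau$-tilting finite and all those which are minimal $\tau$-tilting infinite. The number of loops and the Loewy length are arbitrary. The answer is given by words whose letters are points of a projective space: $\tau$-tilting finiteness corresponds to the absence of overlaps, in the sense of Thue, and of concentric squares.

\tableofcontents

\section{Introduction}

We work over an algebraically closed field $k$. Algebras are basic and finite dimensional, apart from the tensor and path algebras used in presentations and the example in Section~\ref{sub:quantum}. Modules are finite dimensional left modules. We first describe the problem and the earlier work on it, then state the results, and finally fix notation.

\subsection{General problem and methodology}

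A \emph{brick} is a module whose endomorphism algebra is $k$. By a theorem of Demonet, Iyama and Jasso \cite{DIJ}, an algebra has finitely many basic $\tau$-tilting modules, in the sense of \cite{AIR}, exactly when it has finitely many bricks. This property passes to quotients. It is therefore governed by the \emph{minimal $\tau$-tilting infinite} algebras, which fail to have it although all their proper quotients have it. They were introduced independently by Mousavand \cite{Mo} and Wang \cite{W1}. The following problem is the long-term goal stated in \cite{Mo}.

\medskip
\textbf{Question}: Can the minimal $\tau$-tilting infinite algebras be classified as the minimal representation-infinite algebras are?
\medskip

On the classical side the answer is discrete. Bongartz \cite{Bo} proved that there are only finitely many minimal representation-infinite algebras of each dimension, and that they are defined over $\mathbb Z$. The first results on the $\tau$-tilting side look similar. The minimal $\tau$-tilting infinite gentle algebras are the cycle and generalized barbell algebras \cite{Mo}, and the same list serves for all biserial algebras \cite{MP2}. Wang \cite{W1,W2} treated several classes of algebras with two simple modules. In \cite{MP1}, Mousavand and Paquette proved general structural properties, remarked that a description of all the bound quivers might be impossible, and suggested treating subfamilies.

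We solve the problem for a subfamily, and the solution answers the Question in the negative. The subfamily consists essentially of the one-point extensions $R[M]$ of local algebras $R$. Kase \cite[Section 6]{Ka} and Aoki, Higashitani, Iyama, Kase and Mizuno \cite{AHIKM} had shown that algebras with two simple modules realize a large variety of posets and fans. Bricks over one-point extensions were recently studied by Wang \cite{W3}, assuming that only finitely many indecomposable $R$-modules receive a nonzero map from $M$. For local $R$ and $M\ne0$, that assumption forces $R\cong k[x]/\langle x^r\rangle$. Here we allow $R$ to be wild.

We do not attempt to describe the $R$-modules. The problem reduces quickly to the case where $M$ is uniserial. We then write down a totally ordered set of bricks, and prove that it contains every brick generated at the source as soon as consecutive members have no extensions in one direction. This vanishing becomes a statement on repetitions in a word attached to $M$. The ordering argument is modelled on Harder--Narasimhan filtrations and on the brick chain filtrations of Ringel \cite{Ri}. The word is the sequence of points of a truncated point module, as in Artin, Tate and Van den Bergh \cite{ATV}, and the repetitions are those studied by Thue \cite{Th}. For a different use of words, to recognize bricks over string algebras, see \cite{KS}.

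One reason to study the minimal algebras is the second brick-Brauer--Thrall conjecture: an algebra with infinitely many bricks should have infinitely many of one dimension. Mousavand and Paquette \cite{MP3} recently proved it for $E$-infinite algebras. We do not settle that conjecture in general.

\subsection{Main results}

Let $R$ be a local algebra with radical $\m$, and let $M$ be a uniserial $R$-module of dimension $n+1$. The action of $\m/\m^2$ from one radical layer of $M$ to the next is a nonzero linear form, well defined up to a scalar. In this way $M$ has a \emph{word} $p_1\cdots p_n$, whose letters are points of a projective space. We call a word \emph{admissible} if it has no factor $xuxux$, with $x$ a letter and $u$ a possibly empty word, and if no two square factors have the same center. Square-free words are admissible.

We call an algebra \emph{graded} if it has a presentation $kQ/I$ in which $I$ is homogeneous for the path length.

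\begin{theorem}\label{thm:A}
Let $\Lambda$ be an algebra with two simple modules and primitive idempotents $e_1,e_2$ with $e_1+e_2=1$. Suppose that $e_1\Lambda e_1=k$. Consider the following condition on the two $e_2\Lambda e_2$-modules $e_2\Lambda e_1$ and $e_1\Lambda e_2$:
\begin{center}
each of them is zero, or is uniserial with an admissible word.
\end{center}
\begin{enumerate}
\item If the condition holds, then $\Lambda$ is $\tau$-tilting finite, and $\dim e_1B\le2$ for every brick $B$.
\item If $\Lambda$ is graded and the condition fails, then $\Lambda$ has infinitely many pairwise $\Hom$-orthogonal bricks $B$ of one dimension vector, with $\dim e_1B\le 2$.
\end{enumerate}
\end{theorem}

In case (1) we also list the bricks; see Theorem~\ref{thm:bricks}.

Every word $w$ defines a graded one-point extension $\Lambda(w)$. If the word is followed by a projective line $L$ of possible last letters, it defines an algebra $\Lambda(w,L)$. Both are constructed in Section~\ref{sub:words}.

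\begin{theorem}\label{thm:B}
Up to isomorphism and passage to the opposite algebra, the graded minimal $\tau$-tilting infinite algebras with two simple modules and a projective brick are the following:
\begin{enumerate}
\item the Kronecker algebra;
\item the algebras $\Lambda(wp)$, where $w$ is an admissible word and $p$ is a letter such that $wp$ is not admissible;
\item the algebras $\Lambda(w,L)$, where $wp$ is admissible for every $p\in L$.
\end{enumerate}
\end{theorem}

Only the end of the word is responsible for $\tau$-tilting infiniteness, yet no part of the word can be discarded. Its initial part can therefore carry almost any information. This gives the answer to the Question.

\begin{theorem}\label{thm:C}
\leavevmode
\begin{enumerate}
\item Let $m\ge d\ge2$. To every ordered $m$-tuple $\mathbf p$ of points spanning $\PP^{d-1}$ one can attach a minimal $\tau$-tilting infinite algebra $\Lambda_{\mathbf p}$, with two simple modules and of dimension $2m^2+8m+d+9$, so that $\Lambda_{\mathbf p}\cong\Lambda_{\mathbf p'}$ if and only if $\mathbf p$ and $\mathbf p'$ are projectively equivalent.
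\item Every local algebra is a quotient of a minimal $\tau$-tilting infinite algebra with two simple modules.
\end{enumerate}
\end{theorem}

Taking $m=2d$ gives a family with $(d-1)^2$ parameters in dimension $8d^2+17d+9$. No general position is required of $\mathbf p$. Thus the realization space of every loopless matroid of rank at least two embeds in the set of isomorphism classes in a fixed dimension, and by Mn\"ev's theorem \cite{Mn} these spaces are arbitrarily complicated. A continuous family with only two loops already occurs in dimension $24$; see Example~\ref{ex:24}.

\subsection{Notations and conventions}

We write $D=\Hom_k(-,k)$, and $\otimes$ is taken over $k$. For a finite dimensional space $E$, the set of lines in $E$ is $\PP(E)$, and $T(E)$ is the tensor algebra. The letter $R$ denotes a local algebra with radical $\m$, and $\m^i=R$ for $i\le0$. For an $R$-module $M$ we put $M_i=\m^iM$ and
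\[
R[M]=\begin{pmatrix}k&0\\ M&R\end{pmatrix}.
\]
A module over $R[M]$ is a triple $(V,X,f)$, where $V$ is a vector space, $X$ is an $R$-module and $f\colon M\otimes V\to X$ is $R$-linear. We often omit $f$.

\section{Preliminaries and Background}

\subsection{$\tau$-Tilting finiteness}

The only result of $\tau$-tilting theory that we need is the following.

\begin{theorem}[\cite{DIJ}]
An algebra is $\tau$-tilting finite if and only if it has finitely many isomorphism classes of bricks.
\end{theorem}

We use it without further reference. We also use the fact that a brick which is not simple has no simple module in both its top and its socle. Indeed, such a simple module would be the image of a nonzero, non-invertible endomorphism.

\subsection{Words and uniserial modules}\label{sub:words}

A \emph{word} over $\PP(E)$ is a sequence $w=p_1\cdots p_n$ of points, with $n\ge0$. A \emph{factor} is a block of consecutive letters. It has \emph{period} $q\ge1$ if any two of its letters at distance $q$ are equal.

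\begin{definition}
An \emph{overlap} in $w$ is a factor of length $2q+1$ and period $q$, for some $q\ge1$. A \emph{square of period $q$ centered at $j$} is a factor $p_{j-q+1}\cdots p_{j+q}$ of period $q$. The word $w$ is \emph{admissible} if it has no overlap and, for each $j$, at most one square is centered at $j$.
\end{definition}

The reverse of an admissible word is admissible. For distinct letters $x$ and $y$, the words $xx$ and $xyxxy$ are admissible. The word $xyxyx$ is an overlap, and $xyxxyx$ has two squares centered at $3$.

Let $M$ be a uniserial $R$-module of dimension $n+1$, and choose $m_i\in M_i\setminus M_{i+1}$ for $0\le i\le n$. There are nonzero forms $p_1,\dots,p_n$ in $E=D(\m/\m^2)$ such that
\begin{equation}\label{eq:word}
r\,m_{i-1}\equiv p_i(r)\,m_i \pmod{M_{i+1}}\qquad(r\in\m).
\end{equation}
Their classes in $\PP(E)$ depend only on the isomorphism class of $M$ and form the \emph{word of $M$}. We always rescale the $m_i$ so that proportional forms among the $p_i$ are equal, and we use the same symbol for a form and its class. For $i<l$, the word of $M_i/M_l$ is $p_{i+1}\cdots p_{l-1}$. The word of the $R^{\mathrm{op}}$-module $DM$ is the reverse of the word of $M$.

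Conversely, let $w=p_1\cdots p_n$ be a word over $\PP(E)$. Let $M(w)$ be the graded $T(DE)$-module with basis $m_0,\dots,m_n$, on which $r\in DE$ acts by $rm_{i-1}=p_i(r)m_i$ and $rm_n=0$. This is a truncated point module \cite{ATV}. Let $R(w)$ be the image of $T(DE)$ in $\End_k M(w)$, and put
\[
\Lambda(w)=R(w)[M(w)].
\]
A product $r_\ell\cdots r_1$ sends $m_i$ to $p_{i+1}(r_1)\cdots p_{i+\ell}(r_\ell)m_{i+\ell}$. Hence the component of degree $\ell$ of $R(w)$ satisfies
\begin{equation}\label{eq:factors}
D\big(R(w)_\ell\big)\cong\operatorname{span}\{p_{i+1}\otimes\cdots\otimes p_{i+\ell}\mid 0\le i\le n-\ell\}\subseteq E^{\otimes\ell}.
\end{equation}

Now let $L=\PP(E')$, where $E'\subseteq E$ has dimension two. Define $M(w,L)$ by adding to $M(w)$ the space $DE'$ in degree $n+1$, with $rm_n=r|_{E'}$ and $r\cdot DE'=0$. Its socle is $DE'$, and its quotients by the lines in the socle are the modules $M(wp)$ with $p\in L$. We define $R(w,L)$ as the image of $T(DE)$ in $\End_kM(w,L)$, and put $\Lambda(w,L)=R(w,L)[M(w,L)]$.

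\section{Reduction to Uniserial Modules}

\subsection{Reduction to one-point extensions}

\begin{lemma}\label{lem:sign}
Let $\Lambda$ be as in Theorem~\ref{thm:A}. Put $M=e_2\Lambda e_1$, $N=e_1\Lambda e_2$ and $R=e_2\Lambda e_2/MN$. Every brick is annihilated by $M$ or by $N$, and
\[
\Lambda/\langle N\rangle\cong R[M],\qquad (\Lambda/\langle M\rangle)^{\mathrm{op}}\cong R^{\mathrm{op}}[N].
\]
\end{lemma}

\begin{proof}
The space $NM$ lies in the radical of $e_1\Lambda e_1$, so it is zero. Thus $\langle N\rangle=N+MN$ and $\langle M\rangle=M+MN$, which gives the two isomorphisms.

Let $B$ be a brick, which we may assume is not simple, and let $S$ be the simple module at $e_2$. If $S$ is not in the top of $B$, then $e_2B=Me_1B$, and so $NB=0$. Otherwise $S$ is not in the socle of $B$. Since $MB$ is a submodule all of whose composition factors are $S$, we then have $MB=0$.
\end{proof}

Replacing $e_2\Lambda e_2$ by $R$ only shrinks the projective space in which the letters lie, so it does not affect admissibility. If $\Lambda$ is graded, then $R$ is a graded algebra generated in degree one and, after a shift, $M$ is a graded module generated in degree zero. The same holds for $N$.

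For the rest of this section let $\Lambda=R[M]$. Put $S=(0,k)$, and let $P=(k,M)$ be the indecomposable projective module at the source. Let $\mathcal G$ be the class of modules $(V,X,f)$ with $f$ surjective. These are the modules generated by $P$, so $\mathcal G$ is closed under quotients and extensions. A module in $\mathcal G$ is determined by $V$ and the submodule $U=\ker f$ of $M\otimes V$. A morphism between two such modules is a linear map $g\colon V\to V'$ with $(1\otimes g)U\subseteq U'$.

\begin{lemma}\label{lem:uniserial}
Every brick other than $S$ lies in $\mathcal G$. If $M$ is neither zero nor uniserial, then there are infinitely many pairwise $\Hom$-orthogonal bricks $(k,X)$ of one dimension.
\end{lemma}

\begin{proof}
If $f$ is not surjective, then $S$ occurs in the top of $(V,X,f)$. It also occurs in the socle, since $X\ne0$. This proves the first assertion.

For the second, choose $i$ with $\dim M_i/M_{i+1}\ge2$. Every hyperplane $U$ of $M_i$ containing $M_{i+1}$ is a submodule of $M$. The modules $(k,M/U)$ are bricks, and a nonzero map $(k,M/U)\to(k,M/U')$ exists only if $U\subseteq U'$.
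\end{proof}

\subsection{Modules with one or two generators}

Now let $M$ be uniserial of dimension $n+1$, and put
\[
B_j=(k,M/M_j)\qquad(0\le j\le n+1).
\]
These are bricks, $B_{n+1}=P$, and $B_i$ is a quotient of $B_j$ for $i\le j$. For every module $Y=(V,X,f)$, the sequence $0\to(0,M_j)\to P\to B_j\to0$ gives an exact sequence
\begin{equation}\label{eq:ext}
0\to\Hom_\Lambda(B_j,Y)\to V\to\Hom_R(M_j,X)\to\Ext^1_\Lambda(B_j,Y)\to0.
\end{equation}
Its middle map sends $v$ to the restriction of $f(-\otimes v)$ to $M_j$.

We will also use a duality. If $Y\in\mathcal G$ is given by $U\subseteq M\otimes V$, let $Y^\perp$ be the $R^{\mathrm{op}}[DM]$-module given by the annihilator $U^\perp\subseteq DM\otimes DV$. Thus $Y^\perp=(DV,DU)$. A short sequence in $\mathcal G$ is exact if and only if the sequences of the spaces $V$ and of the spaces $U$ are both exact. Therefore $(-)^\perp$ is an exact duality between the two classes $\mathcal G$. As these are closed under extensions,
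\begin{equation}\label{eq:dual}
\Ext^1(Y,Y')\cong\Ext^1(Y'^\perp,Y^\perp)\quad\text{for }Y,Y'\in\mathcal G,
\qquad B_j^\perp\cong B_{n+1-j}.
\end{equation}

Fix $0\le i<j\le n+1$, and let $\iota\colon M_i\to M/M_j$ be the canonical map. For $\phi\in\Hom_R(M_i,M/M_j)$, let $X_\phi$ be the pushout of $\phi$ and the inclusion $M_i\subseteq M$. It contains $M/M_j$, with quotient $M/M_i$. Define
\[
Y_\phi=(kv_1\oplus kv_2,X_\phi,f),
\]
where $f(-\otimes v_1)$ is the canonical map $M\to X_\phi$ and $f(-\otimes v_2)$ is the projection $M\to M/M_j\subseteq X_\phi$. There is an exact sequence
\[
0\to B_j\to Y_\phi\to B_i\to0.
\]
We call $\phi$ \emph{long} if its image strictly contains $M_i/M_j$.

\begin{lemma}\label{lem:two}
Let $\phi$ be long.
\begin{enumerate}
\item The module $Y_\phi$ is a brick.
\item Suppose that $\chi\in\Hom_R(M_i,M/M_j)$ has a strictly smaller image than $\phi$, and that $\iota,\phi,\chi$ are linearly independent. Then the modules $Y_{\phi+\lambda\chi}$, for $\lambda\in k$, are pairwise $\Hom$-orthogonal bricks.
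\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ be long. In $Y_\psi$, the restriction of $f(-\otimes(av_1+bv_2))$ to $M_i$ is $a\psi+b\iota$. We have $\iota(M_j)=0$, whereas $\psi(M_j)\ne0$ because the image of $\psi$ has dimension greater than $j-i$. So the only vectors annihilated by $M_j$ are the multiples of $v_2$. It follows that every morphism $Y_\phi\to Y_\psi$ has the form
\[
v_1\mapsto av_1+bv_2,\quad v_2\mapsto cv_2,\qquad\text{where}\quad c\phi=a\psi+b\iota.
\]
For $\psi=\phi$ this forces $a=c$ and $b=0$, which proves (1).

In (2), the maps $\phi+\lambda\chi$ all have the same image, since $M/M_j$ is uniserial. So they are long. The equation $c(\phi+\lambda\chi)=a(\phi+\mu\chi)+b\iota$ has only the zero solution when $\lambda\ne\mu$.
\end{proof}

\section{$\tau$-Tilting Finiteness and Admissible Words}

In this section $\Lambda=R[M]$, where $M$ is uniserial with word $w=p_1\cdots p_n$. No grading is assumed unless we say so. In the graded case we choose the $m_i$ homogeneous, and then \eqref{eq:word} is an equality for $r$ of degree one.

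\subsection{Words which are not admissible}

\begin{lemma}\label{lem:squares}
Let $0\le j\le n$, and let $s_j$ be the number of squares centered at $j$. Then
\[
\dim\Hom_R(M_j,M/M_{j+1})\le1+s_j,
\]
with equality if $\Lambda$ is graded. A map with image $M_{j-q}/M_{j+1}$, where $q\ge1$, exists only if there is a square of period $q$ centered at $j$.
\end{lemma}

\begin{proof}
Such a map induces an isomorphism $M_j/M_{j+q+1}\cong M_{j-q}/M_{j+1}$ of modules of dimension $q+1$. Comparing their words gives the square. Evaluation at $m_j$ embeds the $\Hom$-space in $M/M_{j+1}$, and intersecting with the composition series of this module gives the inequality.

In the graded case, a square of period $q$ centered at $j$ defines a homomorphism $\phi_q$, with $\phi_q(m_{j+t})=m_{j-q+t}$ for $0\le t\le q$ and $\phi_q(m_{j+t})=0$ for $t>q$. These maps and $\iota$ have distinct degrees, so they are linearly independent.
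\end{proof}

\begin{proposition}\label{prop:infinite}
If $\Lambda$ is graded and $w$ is not admissible, then there are infinitely many pairwise $\Hom$-orthogonal bricks $(k^2,X)$ of one dimension.
\end{proposition}

\begin{proof}
If squares of periods $q<q'$ have the same center, apply Lemma~\ref{lem:two}(2) to $\phi=\phi_{q'}$ and $\chi=\phi_q$.

Suppose instead that $p_{i-q+1}\cdots p_{i+q+1}$ is an overlap of period $q$. Define $\phi\colon M_i\to M/M_{i+2}$ by $\phi(m_{i+t})=m_{i-q+t}$ for $0\le t\le q+1$, and by zero on the remaining basis vectors. It is a homomorphism because $p_{i+t}=p_{i-q+t}$ for $1\le t\le q+1$, and it is long. Let $\chi$ be the homomorphism of rank one with $\chi(m_i)=m_{i+1}$. The maps $\phi,\iota,\chi$ have degrees $-q,0,1$, so Lemma~\ref{lem:two}(2) applies again.
\end{proof}

\subsection{Admissible words}

For the rest of the section, assume that $w$ is admissible. Call $j\in\{0,\dots,n\}$ \emph{marked} if $\dim\Hom_R(M_j,M/M_{j+1})=2$. By Lemma~\ref{lem:squares} and \eqref{eq:ext},
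\begin{equation}\label{eq:marked}
\dim\Ext^1_\Lambda(B_j,B_{j+1})=
\begin{cases}1&\text{if $j$ is marked,}\\0&\text{otherwise.}\end{cases}
\end{equation}
For marked $j$, choose a long map $\phi\colon M_j\to M/M_{j+1}$ and put $Z_j=Y_\phi$. This is a brick, so it is the middle term of every non-split sequence $0\to B_{j+1}\to Z_j\to B_j\to0$.

The next lemma is where the absence of overlaps is used.

\begin{lemma}\label{lem:key}
Let $j$ be marked and let $\phi$ be as above. Every homomorphism $g\colon M_j\to X_\phi$ has its image in the submodule $X'=M/M_{j+1}$.
\end{lemma}

\begin{proof}
Write $X=X_\phi$, and let $\alpha\colon M\to X$ be the canonical map. The image of $\phi$ is $M_{j-q}/M_{j+1}$ for some $q\ge1$, and we put
\[
u=p_{j-q+1}\cdots p_j=p_{j+1}\cdots p_{j+q}.
\]
Since $w$ has no overlap,
\begin{equation}\label{eq:noext}
p_{j-q}\ne p_j\qquad\text{if }j>q.
\end{equation}

We first pass to graded modules. Filter $X$ by the submodules
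\[
F^d=\alpha(M_d)+\m^{d-q}X'\qquad(d\ge0).
\]
Then $\m F^d\subseteq F^{d+1}$. Since $\alpha(M_j)=\m^{j-q}X'$, we have $F^d\cap X'=\m^{d-q}X'$ for all $d$, and $F^d\subseteq X'$ for $d\ge j$. So $\gr X$ has a basis consisting of the classes $a_d$ of $\alpha(m_d)$, for $0\le d<j$, and the classes $b_d$ of $m_{d-q}\in X'$, for $q\le d\le j+q$. Both $a_d$ and $b_d$ have degree $d$. After rescaling $\phi$, an element $r\in\m/\m^2$ acts by
\begin{align*}
ra_{d-1}&=p_d(r)\,a_d\quad(0<d<j), & ra_{j-1}&=p_j(r)\,b_j,\\
rb_{d-1}&=p_{d-q}(r)\,b_d\quad(q<d\le j+q), & rb_{j+q}&=0.
\end{align*}

Suppose that the image of $g$ is not in $X'$. Then $g(m_j)\in F^d\setminus F^{d+1}$ with $d=j-t$ and $t\ge1$. Let $z$ be its class in $\gr X$, and let $H$ be the graded submodule generated by $z$. Since $g(M_{j+s})\subseteq F^{d+s}$ for all $s\ge0$, the map $g$ induces a surjection $M(p_{j+1}\cdots p_n)\to H$. Consequently:
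\begin{itemize}
\item[$(*)$] the homogeneous components of $H$ have dimension at most one, and the word of $H$ is a prefix of $p_{j+1}\cdots p_n$.
\end{itemize}

If $z$ is a multiple of $b_d$, the word of $H$ is $p_{j-q-t+1}\cdots p_j$. By $(*)$ there is then a square of period $q+t$ centered at $j$, in addition to the one of period $q$. This is excluded.

We may therefore assume that $z=a_d+cb_d$, where $c=0$ if $d<q$. If $c\ne0$, the first half of $(*)$ shows, one degree at a time, that
\begin{equation}\label{eq:period}
p_i=p_{i-q}\qquad(j-t+1\le i\le j-1).
\end{equation}
For any $c$, the component of $H$ in degree $j-1$ is thus spanned by $a_{j-1}+cb_{j-1}$. An element $r$ sends it to $\ell(r)b_j$, where $\ell=p_j+cp_{j-q}$. Here the terms with $c$ are omitted when $c=0$. By \eqref{eq:noext}, $\ell\ne0$. So the word of $H$ is $p_{j-t+1}\cdots p_{j-1}\,\ell\,u$, and $(*)$ gives the following equalities of letters:
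\begin{equation}\label{eq:prefix}
p_{j+s}=p_{j-t+s}\ \ (1\le s<t),\qquad p_{j+t}=\ell,\qquad p_{j+t+s}=p_{j+s}\ \ (1\le s\le q).
\end{equation}
There are four cases, and each contradicts admissibility.
\begin{itemize}
\item If $t<q$, then $p_{j+1}\cdots p_{j+t+q}$ has period $t$ and length greater than $2t$. So it contains an overlap.
\item If $t=q$, then $uuu$ is a factor of $w$, and it contains an overlap.
\item If $t>q$ and $c=0$, then $\ell=p_j$, and \eqref{eq:prefix} gives a second square centered at $j$, of period $t$.
\item If $t>q$ and $c\ne0$, then \eqref{eq:period} gives a factor of period $q$ and length $t+q-1$. As there is no overlap, $t=q+1$. Now \eqref{eq:prefix} and the definition of $u$ give $p_{j-q+s-1}=p_{j+s}=p_{j-q+s}$ for $1\le s\le q$. Hence $p_{j-q}=p_j$, contrary to \eqref{eq:noext}.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{cor:vanish}
If $j$ is marked, then
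\[
\Ext^1_\Lambda(B_j,Z_j)=0=\Ext^1_\Lambda(Z_j,B_{j+1}),
\]
and every nonzero submodule of $Z_j$ contains $\soc B_{j+1}$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:key}, the space $\Hom_R(M_j,X_\phi)$ has basis $\phi,\iota$. These are the images of $v_1,v_2$ in \eqref{eq:ext}, so the first group vanishes.

The word of $DM$ is admissible as well, and $Z_j^\perp$ is a non-split extension of $B_{n-j}$ by $B_{n-j+1}$. Hence $n-j$ is marked for $DM$, and $Z_j^\perp\cong Z_{n-j}$. By \eqref{eq:dual}, the second group is $\Ext^1(B_{n-j},Z_{n-j})$ over $R^{\mathrm{op}}[DM]$, which vanishes by the first part.

No nonzero vector $av_1+bv_2$ is annihilated by $M$, since $a\phi+b\iota\ne0$. A nonzero submodule of $Z_j$ therefore contains a simple $R$-submodule of $X_\phi$. This is the image of a map from $M_j$, so by Lemma~\ref{lem:key} it is the socle of $M/M_{j+1}$.
\end{proof}

\begin{theorem}\label{thm:bricks}
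Let $R$ be any local algebra, and let $M$ be a uniserial module whose word $w$ is admissible of length $n$. The bricks over $R[M]$ are $S$, the modules $B_0,\dots,B_{n+1}$, and the modules $Z_j$ with $j$ marked. If $s$ is the number of occurrences of squares in $w$, there are at most $n+s+3$ bricks, and exactly $n+s+3$ in the graded case.
\end{theorem}

\begin{proof}
Order the listed bricks other than $S$ as
\[
B_0<Z_0<B_1<Z_1<\cdots<B_n<Z_n<B_{n+1},
\]
omitting $Z_j$ if $j$ is not marked. Call this chain $\mathcal C$. For $W\ne B_0$, write $W^-$ for the predecessor of $W$. We record three properties.

(a) \emph{If $B_i\le W$, then $B_i$ is a quotient of $W$. If $W\le W'$, then $\Hom(W',W)\ne0$.} This follows from the maps $B_{j+1}\twoheadrightarrow B_j$ and $B_{j+1}\hookrightarrow Z_j\twoheadrightarrow B_j$.

(b) \emph{We have $\Ext^1(W^-,W)=0$.} This is \eqref{eq:marked} together with Corollary~\ref{cor:vanish}.

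(c) \emph{If a map $g\colon W\to Y$ is nonzero and not injective, then $\Hom(W',Y)\ne0$ for some $W'<W$.} If $W=B_j$, the image is $B_i$ for some $i<j$. If $W=Z_j$, then $g$ annihilates $\soc B_{j+1}$ by Corollary~\ref{cor:vanish}, so its restriction to $B_{j+1}$ factors through $B_j$. If that restriction is zero, then $g$ factors through $Z_j/B_{j+1}\cong B_j$. In both cases $\Hom(B_j,Y)\ne0$.

For nonzero $Y\in\mathcal G$, let $W(Y)$ be the least member of $\mathcal C$ with a nonzero map to $Y$. It exists because $B_{n+1}=P$, and by (c) it embeds in $Y$. We claim that $Y$ has a quotient $W'\in\mathcal C$ with $W'\ge W(Y)$.

We use induction on $\dim Y$. Put $W=W(Y)$ and $Y'=Y/W$. If $Y'=0$, take $W'=W$. Otherwise it suffices to show that $W(Y')\ge W$, and we may assume that $W\ne B_0$. From $\Hom(W^-,Y)=0$ and (b) we get $\Hom(W^-,Y')=0$. By (a), $\Hom(B_i,Y')=0$ whenever $B_i\le W^-$. Every $Z_i<W^-$ is an extension of two such modules, so $\Hom(Z_i,Y')=0$ as well. This proves the claim.

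Finally, let $Y$ be a brick other than $S$. It lies in $\mathcal G$ by Lemma~\ref{lem:uniserial}. The claim and (a) give a nonzero composite
\[
Y\twoheadrightarrow W'\to W(Y)\hookrightarrow Y.
\]
It must be invertible, so $Y\cong W(Y)$. The count follows from Lemma~\ref{lem:squares}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:sign} and the duality $D$, we may assume that $\Lambda=R[M]$. If $M=0$, the only bricks are the two simple modules. Otherwise part (1) follows from Theorem~\ref{thm:bricks}, and part (2) from Lemma~\ref{lem:uniserial} and Proposition~\ref{prop:infinite}.
\end{proof}

\begin{example}
For $M=R=k[x]/\langle x^r\rangle$, the word consists of $r-1$ equal letters. So $R[M]$ has $3$, $4$ and $6$ bricks for $r=1,2,3$, and infinitely many for $r\ge4$. In contrast, Thue \cite{Th} constructed square-free words of every length $n$ on three letters. Taking the letters to be the coordinate points of $\PP^2$, we get monomial algebras $\Lambda(w)$ with at most three loops and exactly $n+3$ bricks.
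\end{example}

\section{Minimal $\tau$-Tilting Infinite One-point Extensions}

We now pass from Theorem~\ref{thm:A} to the minimal algebras.

\begin{lemma}\label{lem:minimal}
A $\tau$-tilting infinite algebra $R[M]$ is minimal $\tau$-tilting infinite if and only if $M$ is a faithful $R$-module and $R[M/N]$ is $\tau$-tilting finite for every line $N\subseteq\soc M$.
\end{lemma}

\begin{proof}
We have $M\ne0$. The annihilator of $M$ in $R$ is an ideal of $R[M]$ which annihilates $S$ and all of $\mathcal G$. By Lemma~\ref{lem:uniserial} it annihilates every brick, so it is zero if the algebra is minimal.

Now suppose that $M$ is faithful. A nonzero ideal contains the idempotent at the source, a nonzero element of $R$, or a nonzero element of $M$. In each case it meets $M$, and hence $\soc M$. So the minimal ideals of $R[M]$ are exactly the lines in $\soc M$, and the lemma follows.
\end{proof}

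\begin{proof}[Proof of Theorem~\ref{thm:B}]
The listed algebras are graded, and they are $\tau$-tilting infinite by Theorem~\ref{thm:A}(2). In each of them $M$ is faithful. The quotients of $M$ by the lines in its socle are simple in case (1), equal to $M(w)$ in case (2), and of the form $M(wp)$ with $p\in L$ in case (3). So the algebras are minimal by Lemma~\ref{lem:minimal} and Theorem~\ref{thm:bricks}.

Conversely, let $\Lambda$ be graded and minimal $\tau$-tilting infinite, with two simple modules. Having a projective brick means that $e_1\Lambda e_1=k$ for a suitable numbering. By Lemma~\ref{lem:sign} and minimality, $\Lambda$ or its opposite is a graded one-point extension $R[M]$. By Lemma~\ref{lem:minimal}, $M$ is faithful, so $R$ is the image of $T(R_1)$ in $\End_kM$.

If $M$ is uniserial, its word is not admissible, while the word of $M/\soc M$ is. This is case (2).

Suppose that $M$ is not uniserial. Let $h$ be its highest degree, and let $N$ be a line in the component of degree $h$. Then $M/N$ is uniserial by Lemmas~\ref{lem:minimal} and \ref{lem:uniserial}. The homogeneous components of $M$ are its radical layers, so they have dimension one in degrees below $h$ and dimension two in degree $h$. If $h=0$, then $M=k^2$ and $R=k$, which is case (1). If $h>0$, then $M\cong M(w,L)$ for a word $w$ and a line $L$. By Lemma~\ref{lem:minimal} and Theorem~\ref{thm:A}(2), all the words $wp$ with $p\in L$ are admissible. This is case (3).
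\end{proof}

The next proposition settles the isomorphism problem within each type. We may always replace $E$ by the span of the letters, together with $L$ in type (3), since this does not change the algebra.

\begin{proposition}\label{prop:iso}
Suppose that the words $w$ and $w'$ span $\PP(E)$ and $\PP(E')$. Then $\Lambda(w)\cong\Lambda(w')$ if and only if some linear isomorphism $E\to E'$ carries $w$ to $w'$. The same holds for the algebras $\Lambda(w,L)$ and the pairs $(w,L)$.
\end{proposition}

\begin{proof}
Sufficiency is clear from the construction. Conversely, after composing with an inner automorphism, an isomorphism permutes the two standard idempotents. It cannot exchange them, because exactly one of the two off-diagonal corners is zero. It therefore gives compatible isomorphisms $R\cong R'$ and $M\cong M'$.

By the spanning assumption, $E$ is identified with $D(\m/\m^2)$. The word is recovered by \eqref{eq:word}. In the same way, the line $L$ is recovered from the action of $\m/\m^2$ into the last radical layer of $M$.
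\end{proof}

\section{Continuous Families and more}

\subsection{Point configurations and local algebras}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(1) Let $E_0=k^d$ and $E=E_0\oplus kx_1\oplus\cdots\oplus kx_m\oplus ky$. For a tuple $\mathbf p=(p_1,\dots,p_m)$ spanning $\PP(E_0)$, put
\[
w_{\mathbf p}=x_1p_1\,x_2p_2\cdots x_mp_m\,yyy,\qquad\Lambda_{\mathbf p}=\Lambda(w_{\mathbf p}).
\]
Each $x_i$ occurs only once, so it lies in no square and no overlap. After the last letter is removed, the only square is $yy$ and there is no overlap. The word $w_{\mathbf p}$ itself ends in the overlap $yyy$. By Theorem~\ref{thm:B}, $\Lambda_{\mathbf p}$ is minimal $\tau$-tilting infinite.

An automorphism of $E$ carrying $w_{\mathbf p}$ to $w_{\mathbf p'}$ preserves $E_0$, and every automorphism of $E_0$ extends to one of $E$ fixing $y$ and the $x_i$. So the assertion on isomorphisms follows from Proposition~\ref{prop:iso}.

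It remains to compute the dimension by \eqref{eq:factors}. The length of the word is $n=2m+3$, and its letters span a space of dimension $m+d+1$. Let $\ell\ge2$. The decomposition of $E$ induces a direct sum decomposition of $E^{\otimes\ell}$, and each factor of length $\ell$ lies in one summand. That summand determines the position of the factor, except that $yy$ occurs twice. Hence
\[
\dim R(w_{\mathbf p})=1+(m+d+1)+\binom n2-1=2m^2+6m+d+4.
\]
Adding $\dim M(w_{\mathbf p})+1=2m+5$ gives the stated value.

(2) Write the given local algebra as $T(DE)/J$, where $\dim E\ge2$ and $J$ contains all tensors of degree at least $\ell$, for some $\ell\ge1$. The $\ell$-tuples of distinct points avoiding a given finite set are dense in $\PP(E)^\ell$. So their tensor products lie in no proper subspace of $E^{\otimes\ell}$. We can therefore successively choose words $u_1,\dots,u_t$ of length $\ell$, with $t\ell$ distinct letters in all, whose tensors span $E^{\otimes\ell}$.

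Let $y$ be a further point and put $w=u_1\cdots u_t\,yyy$. By Theorem~\ref{thm:B}, $\Lambda(w)$ is minimal $\tau$-tilting infinite. By \eqref{eq:factors}, the homogeneous ideal $\ker(T(DE)\to R(w))$ is zero in degree $\ell$, and hence in all lower degrees. It is thus contained in $J$. So $T(DE)/J$ is a quotient of $R(w)$, and therefore of $\Lambda(w)$.
\end{proof}

\begin{example}\label{ex:24}
Let $w=p_1\cdots p_n$ consist of $n\ge3$ distinct points of $\PP^1$. For every $p\in\PP^1$, the only possible square in $wp$ is $p_np$, and no letter occurs three times. So $\Lambda(w,\PP^1)$ is minimal $\tau$-tilting infinite. Its quiver has one arrow from the source and two loops. By Proposition~\ref{prop:iso}, the isomorphism classes of these algebras correspond to the points of the moduli space $\mathcal M_{0,n}$, which has dimension $n-3$.

For $n=4$, the components of $R(w,\PP^1)$ have dimensions $1,2,4,4,3,2$, and $M(w,\PP^1)$ has dimension $7$. We obtain a family of minimal $\tau$-tilting infinite algebras of dimension $24$, distinguished by the cross-ratio of $p_1,\dots,p_4$.
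\end{example}

\begin{remark}
Over $\mathbb C$ this family is uncountable. So all but countably many of its members have no model over $\overline{\mathbb Q}$. Both conclusions of Bongartz's theorem \cite{Bo} therefore fail for minimal $\tau$-tilting infinite algebras.
\end{remark}

\subsection{The quantum plane}\label{sub:quantum}

We end with an example in which the word is produced by two quadratic relations. For $q\in k^*$, let $\Pi_q$ be the infinite dimensional algebra given by an arrow $a\colon1\to2$, two loops $x,y$ at $2$, and the relations
\[
yx=q\,xy,\qquad ya=xa.
\]

\begin{corollary}
If $q$ is not a root of unity, the finite dimensional nilpotent bricks over $\Pi_q$ are the simple module at $2$ and one module of dimension vector $(1,j)$ for each $j\ge0$. If $q$ has finite order $N$, the quotient of $\Pi_q$ by the paths of length $n+2$ is $\tau$-tilting finite if and only if $n\le2N$.
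\end{corollary}

\begin{proof}
The algebra $\Pi_q$ is the one-point extension of the quantum plane by its quotient modulo the left ideal generated by $y-x$. This module has basis $m_i=x^ia$ for $i\ge0$, and $ym_i=q^im_{i+1}$. So the quotient by the paths of length $n+2$ is a graded one-point extension with word $p_1\cdots p_n$, where $p_i=[1:q^{i-1}]$.

If $q$ is not a root of unity, the letters are distinct. Every nilpotent module is defined over one of these quotients, so Theorem~\ref{thm:bricks} gives the first assertion.

If $q$ has order $N$, then $p_i=p_j$ exactly when $N$ divides $i-j$. For $n\le2N$ the word has at most one square and no overlap, and for $n>2N$ it has an overlap. Now apply Theorem~\ref{thm:A}.
\end{proof}

Thus, when $q$ is not a root of unity, $\Pi_q$ has infinitely many nilpotent bricks but at most two of each dimension. Since $\Pi_q$ is infinite dimensional, this is not a counterexample to the second brick-Brauer--Thrall conjecture. It does show that the statement fails for nilpotent representations of finitely presented algebras.

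\end{document}
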